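\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}

\title{Classical BPS Black Holes and the Species Length\\ in Arbitrary Asymptotic Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that black holes of a two-derivative string effective action are never parametrically smaller than the species length. We prove this for BPS attractors in every Type II, III and IV limit of the exact vector multiplet moduli space of a Calabi-Yau compactification, with any number of moduli diverging at arbitrary rates. In fact we obtain the stronger bound $S\gtrsim\tau_1\tau_2/\tau_3$, where $\tau_1\geq\tau_2\geq\tau_3$ are the saxions in the dominant monomial of $e^{-\K}$ and $\tau_1$ measures the number of species. The bound is attained for every hierarchy at large volume, and at non-degenerate Type II and III divisors. This determines which UV scale the minimal black holes follow. For the cubic prepotential we also prove that $S\geq F_1/17$, with an optimal constant independent of the threefold. In five dimensions we show that the minimal size is set by the lightest BPS string.
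\end{abstract}

\section{Introduction}

At infinite distance in moduli space, towers of states become light \cite{OV} and the quantum gravity cutoff drops below the Planck scale. This cutoff is the species scale $\Lambda_s=l_s^{-1}$ \cite{Dvali}. It can be read off from higher-curvature corrections \cite{HVWW}, which are UV data. The attractor mechanism \cite{FKS} offers a different probe, since a charged black hole can drive the moduli far out at its horizon.

Building on \cite{Cribiori}, Calder\'on-Infante, Delgado, Li, L\"ust and Uranga \cite{CDLLU} compared the two. They observed that the smallest BPS solutions of the \emph{two-derivative} action follow either the species scale or a Kaluza-Klein (KK) scale, and proposed that such classical black holes are never parametrically smaller than $l_s$. Their asymptotic analysis covers homogeneous limits in 5d, three families in the 4d STU model, and cubic prepotentials in which a single saxion diverges. They left several questions open:
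\begin{itemize}
\item Which scale is followed in a general limit?
\item Can tuned subleading terms give species-sized black holes in Type III limits?
\item What is the black hole convex hull in 4d?
\item Which relation between $c_2$ and the triple intersection numbers is responsible for the agreement?
\end{itemize}
The recent paper \cite{DLTZ} discusses the KK-size obstruction in the presence of D6 charge and carries these probes over to the hypermultiplet sector. Attractors near Type II loci were studied in \cite{Palti}, and instanton-corrected one-modulus attractors in \cite{CKM}. To our knowledge, the bound has not been established for nested limits, for the exact prepotential, or at general boundaries away from large volume.

In this paper we treat all of these cases. Near a boundary point, $e^{-\K}$ has a leading polynomial in the saxions, of degree one, two or three. Let $\tau_1\geq\tau_2\geq\tau_3$ be the factors of its largest monomial, with missing factors set to $1$. In Planck units $l_s^2\sim\tau_1$. Our main result, Theorem \ref{thm:main}, is that \textbf{every BPS attractor near the boundary obeys}
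\begin{equation}\label{eq:main}
 S\;\gtrsim\;\frac{\tau_1\tau_2}{\tau_3}\;\geq\;\tau_1\,.
\end{equation}
We then construct black holes that saturate the first inequality. Table \ref{tab} summarizes the outcome. The three 4d cases of \cite{CDLLU} are $(\tau_1,\tau_2,\tau_3)=(t,1,1)$, $(t,t,1)$ and $(t,t,t)$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}\hline
\textbf{Limit} & \textbf{Optimal bound on $S$} & \textbf{Corresponding scale}\\ \hline\hline
Type II & $\tau_1$ & species scale\\
Type III & $\tau_1\tau_2$ & lowest KK scale\\
Type IV, $\tau_2\sim\tau_3$ & $\tau_1$ & species scale\\
Type IV, $\tau_2\gg\tau_3$ & $\tau_1\tau_2/\tau_3$ & strictly between the two\\ \hline
\end{tabular}
\caption{Minimal classical BPS black holes in 4d.}\label{tab}
\end{table}

The idea of using charge quantization comes from \cite{CDLLU}. The new step is to apply it to two light charges constructed from the monodromy, so that no prepotential is needed.

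Section \ref{sec:5d} deals with the simpler 5d case. In section \ref{sec:4d} we prove \eqref{eq:main}, show that it is optimal, and derive a version with a universal constant. Section \ref{sec:concl} states what remains open. Throughout, $X$ is a smooth projective Calabi-Yau threefold, black holes are static and single-centered, and hypermultiplets are held fixed. The symbols $\gtrsim$ and $\sim$ hide positive constants that may depend on the compactification and on the boundary point, but never on the charges or on the ratios of the saxions.

\section{5d $\mathcal N=1$ from M-theory}\label{sec:5d}

\subsection{The 5d Theory and its Black Holes}

The vector multiplet moduli of M-theory on $X$ are the K\"ahler classes $J$ with $J^3=6$. A BPS black hole carries an integral curve class $Q$. At its horizon the central charge $Z=Q\cdot J$ is extremized, which means
\begin{equation}\label{eq:5datt}
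 Q=\frac{Z}{6}\,J^2\,,\qquad Z>0\,.
\end{equation}
As in \cite{CDLLU}, the size of the black hole and the species length are
\begin{equation}
 l_{BH}^2=Z\,,\qquad l_s^2=\frac{c_2\cdot J}{12}\,.
\end{equation}
An M5-brane on an effective divisor $E$ gives a string of tension $T_E=\frac12E\cdot J^2$. We extend $T_E$ linearly to all classes. Pairing \eqref{eq:5datt} with an integral class gives the quantization law
\begin{equation}\label{eq:5dquant}
 \tfrac13\,l_{BH}^2\,T_E=Q\cdot E\in\mathbb Z\,.
\end{equation}

\subsection{Minimal 5d Black Holes Throughout Moduli Space}

We use two known facts.
\begin{itemize}
\item Every $Q$ in the interior of the dual of the effective cone solves \eqref{eq:5datt} for a unique $J$ in the interior of the movable cone \cite{LX}. Here $J^2$ is computed on a flop of $X$ on which $J$ is nef \cite{Kawamata}. Thus the attractor lies in the extended K\"ahler cone; see also \cite{AHR}.
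\item Any two such normalized classes obey the Khovanskii-Teissier inequality $J_1^2\cdot J_2\geq6$ \cite{LX}.
\end{itemize}

\begin{theorem}\label{thm:5d}
\begin{enumerate}
\item[(a)] An attractor in the K\"ahler cone satisfies $l_{BH}^2\geq3/T_E$ for every effective divisor $E\neq0$.
\item[(b)] If it lies in the cone generated by finitely many non-zero nef integral classes $D_i$, then $12\,l_s^2\leq l_{BH}^2\max_i(c_2\cdot D_i)$.
\item[(c)] Suppose that finitely many divisors $E_k$ generate the effective cone, and put $T_{\min}=\min_kT_{E_k}$. There is a constant $c$ with the following property. For every normalized K\"ahler class $J$ there is an attractor $J'$ in the extended K\"ahler cone, at which all string tensions are within a factor $2$ of those at $J$, and for which $l_{BH}^2\leq6c/T_{\min}(J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The integer in \eqref{eq:5dquant} is positive.

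(b) Write $J=\sum x^iD_i$ with $x^i\geq0$. Since $J^2\cdot D_i>0$, we have $Q\cdot D_i\geq1$. Hence $Z\geq\sum x^i$, whereas $c_2\cdot J\leq\max_i(c_2\cdot D_i)\sum x^i$.

(c) Choose $c$ so large that the polytope $\{v:0\leq v\cdot E_k\leq c\}$ contains a fundamental domain of the charge lattice. Put $R=c/T_{\min}$. The translate of this polytope by $RJ^2/2$ contains a lattice point $Q$, and
\begin{equation}
 R\,T_E\leq Q\cdot E\leq2R\,T_E
\end{equation}
for the generators, hence for all effective real classes. So $Q$ has an attractor $J'$. The Khovanskii-Teissier inequality gives
\begin{equation}
 Z\leq\frac Z6J'^2\cdot J=Q\cdot J\leq6R\,,\qquad Z=Q\cdot J'\geq\frac R2J^2\cdot J'\geq3R\,.
\end{equation}
Finally, $T_E(J')=3Q\cdot E/Z$ lies between $T_E/2$ and $2T_E$.
\end{proof}

When the nef cone is rational polyhedral, part (b) is the species bound on the whole K\"ahler cone, including the interior and all nested limits. The same holds whenever Morrison's cone conjecture \cite{Morrison} does, since $c_2$ is invariant under automorphisms. Parts (a) and (c) show that the minimal size is $l_{BH}\sim T_{\min}^{-1/2}$.

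\section{4d $\mathcal N=2$ from Type II String Theory}\label{sec:4d}

\subsection{The 4d Theory and its Black Holes}

Let $\Gamma$ be the charge lattice, with Dirac pairing $\langle\,,\rangle$, and let $\Pi$ be the exact period vector, so that $e^{-\K}=i\langle\bar\Pi,\Pi\rangle$. The central charge of $\delta\in\Gamma$ is $Z_\delta=e^{\K/2}\langle\delta,\Pi\rangle$. For a BPS black hole of charge $\gamma\neq0$, the attractor equations and the entropy read
\begin{equation}\label{eq:att}
 \gamma=\re(\lambda\Pi)\,,\qquad S=\pi|Z_\gamma|^2=\frac\pi4|\lambda|^2e^{-\K}\,,
\end{equation}
with $\lambda\in\mathbb C^*$.

\subsubsection{Two Probe Charges}

\begin{lemma}\label{lem:probe}
If the periods of $\delta_1,\delta_2\in\Gamma$ at the horizon are linearly independent over $\mathbb R$, then
\begin{equation}\label{eq:probe}
 S\geq\frac\pi4\,\frac{e^{-\K}}{\max_r|\langle\delta_r,\Pi\rangle|^2}=\frac{\pi}{4\max_r|Z_{\delta_r}|^2}\,.
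\end{equation}
\end{lemma}

\begin{proof}
The two numbers $\langle\delta_r,\gamma\rangle=\re(\lambda\langle\delta_r,\Pi\rangle)$ are integers. By independence they do not both vanish. Hence $|\lambda|\max_r|\langle\delta_r,\Pi\rangle|\geq1$.
\end{proof}

The expression for $\langle\delta,\gamma\rangle$ is familiar from the study of probes in attractor backgrounds \cite{probes}. Physically, a black hole cannot be mutually local with two charges of misaligned phase. It must then be at least as large as the Compton wavelength of one of them, up to a numerical factor.

\subsubsection{General Asymptotic Limits}\label{sec:limits}

After a finite cover and blow-ups, the boundary of moduli space is a normal crossing divisor with unipotent monodromies. Fix a boundary point. It is reached by sending $t^1,\dots,t^n\to\infty$, where $z^i=b^i+it^i$, while the remaining coordinates $w$ tend to $0$. Monodromies map attractors to attractors of equal entropy, so we take $0\leq b^i<1$. We need the following standard results.

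\paragraph{Nilpotent orbit theorem \cite{Schmid}.} The logarithms $N_i$ of the monodromies are commuting, rational, nilpotent, infinitesimally symplectic matrices, and
\begin{equation}\label{eq:nil}
 \Pi=e^{z^iN_i}\,a(e^{2\pi iz},w)\,,
\end{equation}
with $a$ holomorphic and $a_0=a(0,0)\neq0$.

\paragraph{Limiting mixed Hodge structure \cite{Schmid,CKS}.} There is a splitting $\Gamma_{\mathbb C}=\bigoplus_{0\leq p,q\leq3}I^{p,q}$ with
\begin{equation}\label{eq:split}
 N_iI^{p,q}\subset I^{p-1,q-1}\,,\qquad\overline{I^{p,q}}=I^{q,p}\ \ {\rm mod}\bigoplus_{r<q,\,s<p}I^{r,s}\,.
\end{equation}
The spaces $W_k=\bigoplus_{p+q\leq k}I^{p,q}$ are rational, and $W_k^\perp=W_{5-k}$. Put $F^r=\bigoplus_{p\geq r}I^{p,q}$. The line $F^3$ is spanned by $a_0$, so $a_0\in I^{3,d}$ for some $d$. The infinite distance limits of Type II, III and IV are those with $d=1,2,3$ \cite{GPV}. In these cases $W_{3+d}=\Gamma_{\mathbb C}$ and $W_{2-d}=0$, so any product of $d+1$ of the $N_i$ vanishes.

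\paragraph{Positivity \cite{CKS,Cattani}.} For a suitable phase $\epsilon$, the symmetric tensor
\begin{equation}
 \kappa_{i_1\dots i_d}=\epsilon\,\langle\bar a_0,N_{i_1}\cdots N_{i_d}a_0\rangle
\end{equation}
is non-zero and has non-negative entries. Indeed, by the mixed hard Lefschetz theorem it does not vanish on any $d$ vectors with positive components, so it has a fixed sign on them. Moreover, the Hodge-Riemann relations imply that $\kappa_{ij}$ (if $d=2$) and $\kappa_{ijk}h^k$ for any $h^k\geq0$ (if $d=3$) have at most one positive eigenvalue.

\medskip

The leading polynomial of $e^{-\K}$ is proportional to $\mathcal P(t)=\kappa_{i_1\dots i_d}t^{i_1}\cdots t^{i_d}$. At a given point, choose the largest product $t^{i_1}\cdots t^{i_d}$ with $\kappa_{i_1\dots i_d}\neq0$, and call it the \emph{dominant monomial}. We denote its factors by $\tau_1\geq\dots\geq\tau_d$ and set $\tau_r=1$ for $r>d$.

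Let $t_{\max}$ be the largest saxion that occurs anywhere in $\mathcal P$. As physical input we take the usual identification
\begin{equation}\label{eq:species}
 l_s^2\sim t_{\max}\,.
\end{equation}
This is the multi-moduli form of the scaling $\Lambda_s\sim t^{-1/2}$ used in \cite{CDLLU}; see \cite{HVWW,CRV}. Saxions absent from $\mathcal P$, such as that of a conifold, do not count. The entropy bounds below do not depend on \eqref{eq:species}, which serves only to interpret them.

\subsection{The Lower Bound on the Entropy}

\begin{theorem}\label{thm:main}
Every boundary point of Type II, III or IV has a neighborhood and a constant $c>0$ such that all BPS attractors in that neighborhood satisfy
\begin{equation}
 S\geq c\,\frac{\tau_1\tau_2}{\tau_3}\geq c\,t_{\max}\,.
\end{equation}
\end{theorem}

The estimate is uniform in the neighborhood, so no assumption on the path is involved. We first establish two properties of the dominant monomial. The first is a weak form of the norm estimates of \cite{CKS}, and the second is a case of the exchange property of Lorentzian polynomials \cite{BH}. Both have short direct proofs.

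\begin{lemma}\label{lem:dom}
Near the boundary point, (a) $e^{-\K}\gtrsim\tau_1\tau_2\tau_3$, and (b) $\tau_1=t_{\max}$.
\end{lemma}

\begin{proof}
(a) Let $\|\cdot\|$ be the Hodge norm, so that $\|\Pi\|^2=e^{-\K}$ and $|\langle u,v\rangle|\leq\|u\|\|v\|$. As a function of one $z^i$, the period map is distance decreasing for the hyperbolic metric \cite{Schmid}. For $m=\lfloor t^i\rfloor$, the points $z^i$ and $z^i+m$ are at hyperbolic distance at most $1$. Their Hodge norms are therefore uniformly comparable, which says that the operator $e^{mN_i}$ has bounded norm. Since $mN_i$ is a fixed cubic polynomial in $e^{mN_i}$, we get $\|N_i\|\lesssim1/t^i$.

Let $M=N_{i_1}\cdots N_{i_d}$ correspond to the dominant monomial. As $MN_l=0$ for all $l$, the exponentials in \eqref{eq:nil} drop out of $\langle\bar\Pi,M\Pi\rangle$. Thus
\begin{equation}
 |\langle\bar a,Ma\rangle|=|\langle\bar\Pi,M\Pi\rangle|\lesssim\frac{e^{-\K}}{\tau_1\tau_2\tau_3}\,.
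\end{equation}
The left side tends to $\kappa_{i_1\dots i_d}>0$ at the boundary point.

(b) Let $B$ be a symmetric form with at most one positive eigenvalue. Then
\begin{equation}\label{eq:index}
 B(v,v)>0\,,\quad B(v,u)=0\,,\quad B(u,u)\geq0\quad\Longrightarrow\quad B(u,\cdot)=0\,,
\end{equation}
because $B$ is negative semidefinite on $v^\perp$. Suppose that $t^m>\tau_1$. We must show that $t^m$ does not occur in $\mathcal P$. For $d=1$ this is clear. Otherwise let $e_l$ denote the coordinate vectors, and take $u=e_m$.

For $d=2$, dominance of $t^it^j$ forces $\kappa_{mi}=\kappa_{mj}=0$. Then \eqref{eq:index} with $v=e_i+e_j$ gives $\kappa_{ml}=0$ for all $l$.

For $d=3$, dominance of $t^it^jt^k$ forces $\kappa_{mij}=\kappa_{mik}=\kappa_{mjk}=0$. Taking $B=\kappa(e_k,\cdot,\cdot)$ and $v=e_i+e_j$ gives $\kappa_{mkl}=0$ for all $l$. In the same way $\kappa_{mil}=\kappa_{mjl}=0$. We can now apply \eqref{eq:index} to $B=\sum_l\kappa(e_l,\cdot,\cdot)$ and $v=e_i+e_j$. Since all entries are non-negative, every entry of $\kappa$ with an index $m$ vanishes.
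\end{proof}

By Lemmas \ref{lem:probe} and \ref{lem:dom}, Theorem \ref{thm:main} follows once we find two charges whose periods are independent over $\mathbb R$ and of size $O(\tau_3)$. We do so for each type of limit.

\subsubsection{Type IV: $d=3$}

Here $W_5=W_4$ has codimension one, and $W_0$ is a line orthogonal to it. Choose $\eta\in\Gamma$ outside $W_4$, and multiply it by an integer so that all $N_lN_m\eta$ and $N_lN_mN_n\eta$ lie in $\Gamma$. We have $a_0=\alpha\eta$ modulo $W_4$, with $\alpha\neq0$. Triple products of the $N_l$ annihilate $W_4$ and take values in $W_0$, so
\begin{equation}\label{eq:kappaeta}
 \kappa_{lmn}=\epsilon|\alpha|^2\langle\eta,N_lN_mN_n\eta\rangle\,.
\end{equation}
Let the dominant monomial have factors $(t^i,t^j,t^k)=(\tau_1,\tau_2,\tau_3)$, and set
\begin{equation}
 \delta_1=N_iN_jN_k\eta\,,\qquad\delta_2=N_iN_j\eta\,.
\end{equation}
Then $N_l\delta_1=0$. Since $W_0$ is a line, \eqref{eq:kappaeta} gives $N_l\delta_2=(\kappa_{ijl}/\kappa_{ijk})\,\delta_1$. The exact periods are therefore
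\begin{equation}\label{eq:periodsIV}
 \langle\delta_1,\Pi\rangle=\langle\delta_1,a\rangle\,,\qquad
 \frac{\langle\delta_2,\Pi\rangle}{\langle\delta_1,\Pi\rangle}=\frac{\langle\delta_2,a\rangle}{\langle\delta_1,a\rangle}-\sum_l\frac{\kappa_{ijl}}{\kappa_{ijk}}\,z^l\,.
\end{equation}
At the boundary point $\langle\delta_1,a_0\rangle=\alpha\langle\delta_1,\eta\rangle\neq0$. So the first period is of order one, and $\langle\delta_2,a\rangle/\langle\delta_1,a\rangle$ is bounded.

By positivity of $\kappa$, the sum in \eqref{eq:periodsIV} has imaginary part at least $t^k=\tau_3$, which is large. The two periods are thus independent over $\mathbb R$. On the other hand, $\kappa_{ijl}\neq0$ implies $t^l\leq\tau_3$, since otherwise $t^it^jt^l$ would exceed the dominant monomial. Hence both periods are $O(\tau_3)$. There are finitely many triples $(i,j,k)$, so the constants are uniform.

\subsubsection{Types III and II: $d=2,1$}

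Now $\tau_3=1$, and we need bounded periods. Consider the rational subspace $U=\sum_iN_i\Gamma_{\mathbb C}$. By \eqref{eq:split} it lies in $\bigoplus_{p,q\leq2}I^{p,q}$. Modulo the latter space, $a_0$ is a non-zero element of $I^{3,d}$ and $\bar a_0$ is a non-zero element of $I^{d,3}$. As $d\neq3$, the vectors $a_0$ and $\bar a_0$ are linearly independent modulo $U$.

It follows that the real-linear map $\delta\mapsto\langle\delta,a_0\rangle$ from $U^\perp\cap\Gamma_{\mathbb R}$ to $\mathbb C$ is onto. Otherwise some $\re(\mu a_0)$ with $\mu\neq0$ would lie in $(U^\perp)^\perp=U$. Since $U^\perp$ is rational, it contains $\delta_1,\delta_2\in\Gamma$ whose pairings with $a_0$ are independent over $\mathbb R$.

Vectors in $U^\perp$ are annihilated by all the $N_i$, so $\langle\delta_r,\Pi\rangle=\langle\delta_r,a\rangle$. By continuity these periods stay bounded and independent near the boundary point. This completes the proof of Theorem \ref{thm:main}.\qed

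\medskip

In a Type III limit $S/t_{\max}\gtrsim\tau_2\to\infty$. No choice of subleading terms, perturbative or not, can therefore produce species-sized BPS black holes there.

\subsection{Minimal 4d Black Holes in Asymptotic Limits}

We now show that Theorem \ref{thm:main} cannot be improved.

\subsubsection{Large Volume Limits}

Consider type IIA on $X$, and write $J=t^iD_i$ in an integral basis of nef classes. In an integral symplectic frame $\Pi=(1,z^i,F_0,F_i)$, with $F_i=\partial_iF$ and $F_0=2F-z^iF_i$. The exact prepotential is \cite{HKTY}
\begin{equation}\label{eq:prep}
 F=-\frac16C_{ijk}z^iz^jz^k+\frac12A_{ij}z^iz^j+B_iz^i+i\sum_{\beta\geq0}f_\beta\,e^{2\pi i\beta\cdot z}\,.
\end{equation}
Here $A_{ij}\in\frac12\mathbb Z$, the $B_i$ and $f_\beta$ are real, and $\beta=0$ is the $\zeta(3)$ term. We assume as usual that the series converges for large $t_{\min}=\min_it^i$, as it does when it comes from the periods of a mirror. Then $e^{-\K}=8\V+O(1)$, with $\V=J^3/6$.

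\begin{theorem}\label{thm:LV}
Let $t_{\min}$ be sufficiently large.
\begin{enumerate}
\item[(a)] Any attractor with saxions $t$ has $S\geq(2\pi+o(1))\,\V/t_{\min}^2$.
\item[(b)] For every $t$ there is an attractor with saxions $t^i\leq t'^i\leq4t^i$ and entropy $S\leq(128\pi+o(1))\,\V(t)/t_{\min}^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The magnetic charges are $p^0=\re\lambda$ and $p^i=\re(\lambda z^i)$. If $p^0\neq0$, then $|\lambda|\geq1$. If $p^0=0$, then up to the sign of $\gamma$
\begin{equation}\label{eq:ray}
 \lambda=-\frac is\,,\qquad t^i=s\,p^i\,,\qquad s>0\,.
\end{equation}
The $p^i$ are then positive integers, so $s\leq t_{\min}$. In both cases $|\lambda|\geq1/t_{\min}$, and \eqref{eq:att} gives the claim.

(b) Take $p^i=2\lceil t^i/t_{\min}\rceil$ and $P=p^iD_i$. Set $z^i=isp^i$ and $\lambda=-i/s$, with $t_{\min}/2\leq s\leq t_{\min}$. At these points the last term of \eqref{eq:prep} makes a real contribution to $F_i$. The components of $\re(\lambda\Pi)$ are therefore $p^0=0$, the chosen $p^i$, and
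\begin{equation}
 q_i=A_{ij}p^j\in\mathbb Z\,,\qquad q_0=-\frac{s^2P^3}{6}+B_ip^i+O(1/s)\,.
\end{equation}
The function $q_0(s)$ is continuous and changes by more than $1$ over the interval, so it is an integer for some $s$. This gives an exact attractor. Its saxions $t'^i=sp^i$ lie in $[t^i,4t^i]$, and $S=\frac\pi3sP^3+O(s^{-2})$. Finally, $P^3/6\leq64\,\V(t)/t_{\min}^3$.
\end{proof}

The minimal size is thus $\sqrt{\V}/t_{\min}$, the Compton wavelength of the lightest basic D2 charge at vanishing axions. For a fixed spectator saxion this is the KK length, as found in \cite{CDLLU}. However, saxions smaller than $\tau_3$ can be raised at a bounded cost in moduli space distance.

\begin{corollary}\label{cor:opt}
Within a bounded distance of any large volume point $t$, measured with the classical saxion metric, there is an attractor with $\tau'_r\sim\tau_r$ for $r=1,2,3$ and $S\sim\tau_1\tau_2/\tau_3$.
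\end{corollary}

\begin{proof}
Here $\mathcal P\propto\V\sim\tau_1\tau_2\tau_3$. Let $(t^i,t^j,t^k)=(\tau_1,\tau_2,\tau_3)$ and $H=D_i+D_j+D_k$. This class is nef with $H^3>0$, hence big. So $cH-\sum_lD_l$ is effective for a constant $c$ depending only on $X$ and the basis.

Put $\hat t^l=\max(t^l,\tau_3)$. Since $3J-\tau_3H$ is nef, the class $(1+3c)J-\hat J$ is pseudo-effective, and $\V(\hat t)\leq(1+3c)^3\,\V(t)$. Applying Theorem \ref{thm:LV} at $\hat t$, whose smallest entry is $\tau_3$, we obtain an attractor $t'$ with
\begin{equation}
 \V(t')\sim\V(t)\,,\qquad S\sim\frac{\V(t)}{\tau_3^2}\sim\frac{\tau_1\tau_2}{\tau_3}\,.
\end{equation}

The class $J'-J$ is nef, so $\V$ is increasing and convex along the segment from $t$ to $t'$. In the metric $-\frac12\partial_l\partial_m\log\V$, this segment therefore has length at most $\frac1{\sqrt2}\log\left(\V(t')/\V(t)\right)$, which is bounded.

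Clearly $\tau_1'\sim\tau_1$ and $\tau_3'\geq\tau_3$. If $t'^lt'^mt'^n$ is dominant at $t'$, the big class $D_l+D_m+D_n$ has positive intersection with $D_iD_j$. Hence $\V(t')\gtrsim\tau_1\tau_2\tau_3'$, and $\tau_3'\lesssim\tau_3$. Comparing volumes then gives $\tau_2'\sim\tau_2$.
\end{proof}

\subsubsection{Type II and III Divisors}

We next consider a single boundary divisor, with saxion $t$ and monodromy logarithm $N$. It need not meet a large volume point. We call a point on it \emph{non-degenerate} if $a_0$, $Na_0$ and the derivatives $\partial_wa(0,0)$ are linearly independent. This means that the nilpotent orbit already depends on all the moduli. It is automatic in one-modulus models.

\begin{proposition}\label{prop:div}
Near a non-degenerate point with $d=1$ or $2$, for every large $L$ there is an attractor with $t\sim L$ and $S\sim t^d$.
\end{proposition}

\begin{proof}
Choose a real Lefschetz decomposition
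\begin{equation}
 \Gamma_{\mathbb R}=\bigoplus_{l=0}^dV_l\,,\qquad V_l=\bigoplus_{k=0}^lN^kY_l\,,\qquad N^{l+1}Y_l=0\,,
\end{equation}
where $Y_l$ lifts the primitive part of $W_{3+l}/W_{2+l}$ and inherits its Hodge structure. Let $\rho$ be the projection onto $\bigoplus_lY_l$ along the image of $N$, and let $g_L$ act as $L^{-k}$ on $N^kY_l$. Since $g_LNg_L^{-1}=N/L$, as $L\to\infty$ we have
\begin{equation}
 \Phi_L(\lambda,\zeta,w)\equiv g_L\re\big(\lambda\Pi(L\zeta,w)\big)\longrightarrow\Phi(\lambda,\zeta,w)\equiv\re\big(\lambda e^{\zeta N}\rho\,a(0,w)\big)\,,
\end{equation}
together with first derivatives, uniformly near $(1,i,0)$.

We claim that $d\Phi$ is invertible at this point. The source and the target have equal dimension, so it suffices to prove injectivity. A vector in the kernel gives
\begin{equation}\label{eq:kernel}
 \re\big[e^{iN}(\rho u+\delta\zeta\,N\rho a_0)\big]=0\,,\qquad u=\delta\lambda\,a_0+\delta w\cdot\partial_wa(0,0)\,,
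\end{equation}
where $u\in F^2$ by Griffiths transversality. Put $F^pV_l=\bigoplus_kN^kF^{p+k}Y_l$. Then $e^{iN}F^\bullet V_l$ is a pure Hodge structure of weight three: up to a Tate twist, it is the tensor product of $Y_l$ with the $l$-th symmetric power of $H^1$ of an elliptic curve. In particular, $e^{iN}F^2V_l$ contains no non-zero imaginary vector.

Applied to the $V_d$ component of \eqref{eq:kernel}, this gives $\delta\zeta=0$. Next, $\Gamma_{\mathbb C}/N\Gamma_{\mathbb C}$ is a mixed Hodge structure with graded pieces $Y_l$. If $\rho u\neq0$, its highest non-zero component would therefore lie in $F^2Y_l$, which is excluded in the same way. Thus $u\in F^2\cap N\Gamma_{\mathbb C}=\mathbb CNa_0$. Non-degeneracy gives $\delta\lambda=\delta w=0$, as claimed.

By the inverse function theorem, for all large $L$ the image under $\Phi_L$ of a fixed small neighborhood contains a ball of fixed radius. Rescale $\lambda$ by a constant so that this radius exceeds the covering radius of $\Gamma$, in a norm for which the $N^kY_l$ are orthogonal. As $g_L$ does not increase this norm, the ball contains a point of $g_L\Gamma$. This is an attractor with $|\lambda|\lesssim1$ and $t\sim L$. Since $e^{-\K}=i\langle\bar a,e^{2itN}a\rangle\lesssim t^d$, its entropy satisfies $S\lesssim t^d$. The reverse inequality is Theorem \ref{thm:main}.
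\end{proof}

\subsubsection{The Black Hole Convex Hull in 4d}

Put $\phi_r=\frac1{\sqrt2}\log\tau_r$. By Theorem \ref{thm:main} and Corollary \ref{cor:opt}, along any large volume direction of any threefold the minimal black holes define the scale
\begin{equation}
 \Lambda_{\rm BH}\sim e^{-(\phi_1+\phi_2-\phi_3)/\sqrt2}\,,\qquad\text{while}\qquad\Lambda_s\sim e^{-\phi_1/\sqrt2}\,.
\end{equation}
In the STU model the $\phi_r$ are the canonically normalized saxions in decreasing order. The vectors $-\vec\nabla\log\Lambda$ are then
\begin{equation}
 \vec{\mathcal Z}_{\rm BH}=\tfrac1{\sqrt2}(1,1,-1)\,,\qquad\vec{\mathcal Z}_s=\tfrac1{\sqrt2}(1,0,0)\,,
\end{equation}
and their permutations. The three species vectors are the midpoints of the sides of the black hole triangle.

\subsection{A Bound with a Universal Constant}

So far the constants have depended on the compactification. We now adopt the setting of \cite{CDLLU}, namely the cubic prepotential, for which $S=2\pi|\lambda|^2\V$. The number of species is measured by the genus-one free energy \cite{HVWW}, whose large volume form is
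\begin{equation}
 F_1=\frac{2\pi}{12}\,c_2\cdot J\,.
\end{equation}

\begin{theorem}\label{thm:univ}
Consider a BPS attractor of the cubic prepotential, with $J$ in the K\"ahler cone of any $X$. If $p^0\neq0$, assume also that $J=\sum t^iD_i$ with $D_i$ nef and integral and $t^i\geq2$. Then
\begin{equation}
 S\geq\frac{F_1}{17}\,.
\end{equation}
The constant is optimal.
\end{theorem}

\begin{proof}
For an ample divisor $P$, Riemann-Roch and Kodaira vanishing give $h^0(P)=\frac16P^3+\frac1{12}c_2\cdot P$. Fujita's $\Delta$-genus $3+P^3-h^0(P)$ is non-negative, and vanishes only for certain rational varieties \cite{Fujita}. It is thus at least $1$ on $X$, and
\begin{equation}\label{eq:fujita}
 c_2\cdot P\leq10P^3+24\leq34P^3\,.
\end{equation}
Inequalities of this kind are known in algebraic geometry; see \cite{KW}.

If $p^0=0$, then $J=sP$ with $P$ ample and integral, by \eqref{eq:ray}. So $S=\frac\pi3sP^3$, and
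\begin{equation}\label{eq:ratio}
 \frac S{F_1}=\frac{2P^3}{c_2\cdot P}\geq\frac1{17}\,.
\end{equation}
Equality holds for the hypersurface $X_{10}\subset\mathbb P(1,1,1,2,5)$ with $P$ the ample generator, for which $P^3=1$ and $c_2\cdot P=34$.

If $p^0\neq0$, then $S\geq\frac\pi3J^3$. Put $P=\sum\lfloor t^i\rfloor D_i$. The classes $J-P$, $\frac32P-J$ and $P-2\sum D_i$ are nef, and $\sum D_i$ is ample. Hence $P$ is ample and $8\leq P^3\leq J^3$. Since $c_2$ is non-negative on nef classes \cite{Miyaoka},
\begin{equation}
 c_2\cdot J\leq\tfrac32\,c_2\cdot P\leq\tfrac32\,(10P^3+24)\leq\tfrac{39}2J^3\,.
\end{equation}
This gives $S\geq\frac4{39}F_1\geq\frac1{17}F_1$.
\end{proof}

Equation \eqref{eq:fujita} is thus the relation between topological data that lies behind the species bound. It also limits the effect of the curvature-squared correction. In the Cardy regime, that correction multiplies the entropy by $(1+c_2\cdot P/P^3)^{1/2}$ \cite{MSW}. This factor never exceeds $\sqrt{35}$, for any threefold and any ample charge.

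\section{Conclusions}\label{sec:concl}

We have proved the species bound of \cite{CDLLU} for 4d BPS attractors in all Type II, III and IV limits, and found the optimal scaling $\tau_1\tau_2/\tau_3$. Classical black holes can follow the species scale only if $\tau_2\sim\tau_3$. The proof also explains why the two-derivative action detects these scales. Its periods fix the central charges of the light towers, and Dirac quantization prevents a horizon from being smaller than the Compton wavelengths of both of two misaligned charges.

Several questions are not settled here.
\begin{itemize}
\item The lower bound holds at every boundary point of Type II, III or IV, but we have shown that it is attained only at large volume and at non-degenerate Type II and III divisors. At other boundaries the minimal black holes may be larger.
\item In 5d our constants depend on $X$, and we have assumed polyhedral cones. We do not have a 5d analogue of Theorem \ref{thm:univ}.
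\item The BPS condition cannot simply be dropped, because non-BPS attractors can have flat directions \cite{FM}. In the STU model, the black hole with charges $p^2$ and $q_2$ alone is dual to the D0-D6 solution. It has $S=\pi|p^2q_2|$ and fixes only the combination $t^1t^3/t^2$ of saxions, so $t^1=t^2\to\infty$ is allowed at constant entropy. We leave open the case of non-BPS attractors that are strict minima.
\end{itemize}

\end{document}
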